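\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\RSOP}{RSOP}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Et}{\operatorname{\widetilde{\mathbf E}}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\w}[1]{\mathtt{#1}}

\title{The Random Sampling Auction for Digital Goods, Analyzed by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random sampling optimal price auction of \citet*{GHW01} is conjectured to be $4$-competitive.
\citet*{AMS13} proved that it is $4.68$-competitive, and $4$-competitive when the optimal price sells at
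least $6$ copies. Their proof relies on dynamic programs with thousands of stages and on a computer search
over discretized bid vectors. We give a short proof that can be checked by hand, with slightly better bounds:
the ratio is at most $4.67$ on every instance, and at most $4$ when the optimal price sells at least $5$
copies. We also recover their ratio of $3.52$ for large instances. The proof combines a change of measure for
a random walk with a comparison of partitions that differ in one bidder.
\end{abstract}

\section{Introduction}

A seller who knows nothing about the bidders can learn a price from some of them and charge it to the others.
For a good in unlimited supply, the simplest way to do so is the random sampling optimal price auction
($\RSOP$). It splits the bidders into two sides by fair coin flips and offers each side the price that is best
for the other. Its expected revenue is measured against $\OPT$, the best revenue of a single price that sells
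at least two copies. We write $\lambda$ for the number of copies sold at that price.

The standard analysis bounds the revenue of each partition separately, by the optimal revenue of one side
times a ratio that measures how balanced the partition is. This is wasteful when $\lambda$ is small, because
one bid vector cannot be worst possible for all partitions at once. We use this fact through one inequality:
\emph{removing a bidder from a side lowers its optimal revenue by at most its optimal price}. So either the
smaller side has nearly the same optimal revenue as the larger one, or the larger one posts a high price. Both
outcomes are good for the seller. It suffices to apply this inequality to the five highest bids, and the bid
values never have to be enumerated.

\paragraph{Related work.}
$\RSOP$ is due to \citet{GHW01}. Two distinct bids show that its competitive ratio is at least $4$.
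\citet*{FFHK05} proved an upper bound of $15$ by analyzing the balance of the partition as a random walk. The
closest work is that of \citet{AMS13}, who obtained $4.68$ for all $\lambda$, $4$ for $\lambda\ge6$, and
$3.52$ for $\lambda>5000$. For small $\lambda$ they search over intervals for the top eleven bids and for the
best revenue at an index beyond $\lambda$. We know of no other proof of these bounds, and \citet*{PSSS26}
still quote $4.68$ as the guarantee for $\RSOP$. Other auctions do better: \citet*{CGL14} showed that the best
ratio of a truthful auction is about $2.42$.

From \citet{AMS13} we take the conventions of Section~\ref{sec:prelim}, the product bound
\eqref{eq:product}, and the idea of conditioning on the sides of the highest bids. Lemma~\ref{lem:ruin} is a
gambler's ruin calculation \citep[Chapter~XIV]{Feller} of the kind used by \citet{FFHK05}.
Lemma~\ref{lem:tilt} combines the classical change-of-measure proof of Lundberg's inequality \citep{AA10} with
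the standard subsampling bound for a maximum of additive functions. To our knowledge, this combination and the
exchange argument of Section~\ref{sec:exchange} are new to the analysis of $\RSOP$. Everything we use is
proved below.

\paragraph{Results.}
We prove the following bounds on $\E[\RSOP]/\OPT$.
\begin{enumerate}[I.]
\item \textbf{Basic bound:} it is at least $1/3.52$ for $\lambda\ge3000$ (Theorem~\ref{thm:basic}).
\item \textbf{Exchange bound:} it is at least $1/4.67$ for every $\lambda$, and at least $1/4$ for
$\lambda\ge5$ (Theorem~\ref{thm:exchange}).
\end{enumerate}
These imply the three bounds of \citet{AMS13} quoted above. The only numerical inputs are six values of one
geometrically convergent series and the logarithm of the golden ratio. We do not reproduce their tables of
computed bounds for individual $\lambda$, many of whose entries are sharper than our uniform constants. The
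conjecture remains open for $\lambda\in\{2,3,4\}$.

\section{Preliminaries}\label{sec:prelim}

Let the bids be $v_1\ge v_2\ge\cdots\ge0$.

\begin{definition}[$\RSOP$]
Each bidder joins $\A$ or $\B$ by an independent fair coin. Each side is offered a revenue-maximizing price of
the other side, with ties broken arbitrarily. We also write $\RSOP$ for the resulting revenue.
\end{definition}

\begin{definition}[$\OPT$]
$\OPT=\max_{j\ge2}jv_j$, and $\lambda\ge2$ is an index at which the maximum is attained.
\end{definition}

\paragraph{Assumptions.}
We append infinitely many zero bids, name the sides so that $1\in\B$, and count only the revenue from $\B$.

\paragraph{Notation.}
Put $S_j=|\A\cap\{1,\dots,j\}|$. The optimal revenue of $\A$ is $M=\max_jS_jv_j$. If $M>0$, let $\tau$ be the
last index in $\A$ whose bid equals the price offered to $\B$. If $M=0$, let $\tau=\min\A$. In both cases
$S_\tau\ge1$ and
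\begin{equation}\label{eq:rev}
M=S_\tau v_\tau,\qquad \RSOP\ge(\tau-S_\tau)v_\tau .
\end{equation}

A \emph{word} $x$ of length $k$ is a string over $\{\w A,\w B\}$ that starts with $\w B$ and lists the sides
of the first $k$ bids. It has probability $2^{1-k}$. We write $\E_x$ for expectation conditioned on $x$, and
$m(x)=\E_x[M]$. Given $x$, the sides of the later bids form a sequence of fair coins, with heads meaning $\A$.
Let $N_n$ and $K_n$ count the heads and the tails among the first $n$ of these coins. For an integer $a\ge0$
and a real $b>0$, define
\[
Z(a,b)=\min\left(1,\ \inf_{n\ge0}\frac{b+K_n}{a+N_n}\right),
\]
where a fraction with denominator $0$ is $+\infty$.

We will bound the mean of $Z(a,b)$ by two explicit functions. For $z\in(0,1)$, let $y=y(z)\in(0,1)$ solve
$y^z(2-y)=1$. Let $q=(\sqrt5-1)/2$, so that $1-q=q^2$. Define
\[
F(a,b)=1-\int_0^1y^b(2-y)^a\,dz,\qquad
G(a,b)=\sum_{d\ge0}(1-q)q^d\min\left(\frac12,\frac b{a+d}\right)\quad(a\ge1).
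\]

\begin{lemma}\label{lem:formula}
The root $y(z)$ exists and is unique. The function $F$ is increasing and concave in $b$, and
\[
F(0,b)=b\sum_{n\ge1}\frac{\ln(1+n/b)}{n2^n},\qquad F(a+1,b)=2F(a,b)-F(a,b+1).
\]
\end{lemma}

The proof is elementary calculus and is given in Appendix~\ref{app:proofs}. The values of $F$ and $G$ that we
need are in Appendix~\ref{app:values}.

\begin{lemma}\label{lem:ruin}
For $a\ge1$, $\E[\min(\frac12,Z(a,b))]\ge G(a,b)$.
\end{lemma}
\begin{proof}
Let $D=\max_{n\ge0}(N_n-2K_n)$. The walk $N_n-2K_n$ rises only in unit steps, so $\Pr[D\ge d]=p^d$, where
$p=\Pr[D\ge1]$. The drift is negative, so $p<1$. Conditioning on the first step gives $p=(1+p^3)/2$, hence
$p=q$. Finally, for every $n$,
\[
\frac{b+K_n}{a+N_n}\ge\frac{b+K_n}{a+D+2K_n}\ge\min\left(\frac b{a+D},\frac12\right).\qedhere
\]
\end{proof}

\section{The Basic Lower Bound}

This section handles large $\lambda$, where the partitions need not be compared with one another.

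\begin{theorem}\label{thm:basic}
$\E[\RSOP]\ge\bigl(0.2937-\frac1{2\sqrt\lambda}\bigr)\OPT$. In particular,
$\E[\RSOP]\ge\frac1{3.52}\OPT$ for $\lambda\ge3000$.
\end{theorem}

The theorem uses only the first inequality of the next lemma. The second will be needed in
Section~\ref{sec:exchange}. It says that the correlation between $M$ and $Z$ costs no more than replacing $a$
by $a+1$.

\begin{lemma}\label{lem:tilt}
For every word $x$ and all $a,b$,
\[
\E[Z(a,b)]\ge F(a,b),\qquad \E_x[M\,Z(a,b)]\ge F(a+1,b)\,m(x).
\]
\end{lemma}
\begin{proof}
Condition on $x$ throughout, and let $X$ be either $1$ or $M$. Fix $z\in(0,1)$ and put $y=y(z)$. Let $\Et$
denote expectation when the coins show heads with probability $1-y/2$.

The event $Z(a,b)<z$ is the disjoint union of the events that the coins begin with $u$, over the minimal
finite sequences $u$ whose numbers $N$ of heads and $K$ of tails satisfy $b+K<z(a+N)$. For such a sequence,
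$y^{b+K}(2-y)^{a+N}\ge(y^z(2-y))^{a+N}=1$. Equivalently,
\[
2^{-(N+K)}\le y^b(2-y)^a\cdot(1-y/2)^N(y/2)^K .
\]
So the fair probability of $u$ is at most $y^b(2-y)^a$ times its biased probability. Also
$\E[X\mid u]\le\Et[X\mid u]$, since turning tails into heads cannot decrease $X$. Summing over $u$ gives
\begin{equation}\label{eq:tilt}
\E\bigl[X\,\mathbf 1\{Z(a,b)<z\}\bigr]\le y^b(2-y)^a\,\Et[X].
\end{equation}
The integral of the left side over $z\in(0,1)$ is $\E[X]-\E[X\,Z(a,b)]$. Taking $X=1$ proves the first claim.

For the second claim it now suffices to show that $\Et[M]\le(2-y)\E[M]$. Toss the biased coins, and let $j$
maximize $S_jv_j$. Then keep each head independently with probability $1/(2-y)$, and otherwise turn it into a
tail. The resulting coins are fair, and in expectation $S_jv_j$ keeps at least a fraction $1/(2-y)$ of its
value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
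Take $x=\w B$ and $Z=Z(0,1)$. By \eqref{eq:rev},
\begin{equation}\label{eq:product}
\RSOP\ge M\,\frac{\tau-S_\tau}{S_\tau}\ge S_\lambda v_\lambda Z .
\end{equation}
Since $0\le Z\le1$, we have $S_\lambda Z\ge\frac\lambda2Z-|S_\lambda-\frac\lambda2|$. The variable $S_\lambda$
counts the heads among $\lambda-1$ fair coins, so $\E[(S_\lambda-\frac\lambda2)^2]=\frac\lambda4$. Therefore
$\E[S_\lambda Z]\ge\frac\lambda2F(0,1)-\frac12\sqrt\lambda$, and $F(0,1)\ge0.5874$. For $\lambda\ge3000$ the
resulting fraction of $\OPT$ exceeds $0.2845>1/3.52$.
\end{proof}

\section{The Exchange Lower Bound}\label{sec:exchange}

We now prove the main result.

\begin{theorem}\label{thm:exchange}
$\E[\RSOP]\ge\frac1{4.67}\OPT$ for all $\lambda\ge2$, and $\E[\RSOP]\ge\frac14\OPT$ for all $\lambda\ge5$.
\end{theorem}

A word with few $\w A$'s is well balanced, but its $M$ may be small. We will credit it with the larger $M$ of
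a word that has one more $\w A$, and charge the difference to the revenue of that word. A flow records these
transfers.

\begin{definition}[Flow]
A \emph{flow} is a set of words of length at most $\lambda$, exactly one of which occurs in each partition,
together with arrows of positive weight between them. An arrow $x\to x'$ is allowed when $x'$ is obtained from
$x$ by changing one $\w B$, at some position $i$, into $\w A$. We then say that it \emph{enters $x'$ at
position $i$}.
\end{definition}

Consider a word $x$ of the flow, with length $k$ and with $a$ letters $\w A$. Let $\out(x)$ and $\inn(x)$ be
the total weights leaving and entering $x$, and let $\inn_j(x)$ be the weight entering at positions at most
$j$. Put
\[
\beta=k-a-\inn(x),\qquad t=(\lambda-k)/2 .
\]
We will always have $\beta>0$. Call $x$ \emph{$c$-balanced} if $j-S_j-\inn_j(x)\ge cS_j$ for all $j<k$. Define
the \emph{value} of $x$ as
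\[
V(x)=\E_x\bigl[(\tau-S_\tau-\inn_\tau(x))\,v_\tau\bigr]+\bigl(\inn(x)-\out(x)\bigr)\,m(x).
\]

\begin{lemma}\label{lem:exchange}
For every flow, $\E[\RSOP]\ge\sum_x\Pr[x]\,V(x)$.
\end{lemma}
\begin{proof}
Let $x\to x'$ be an arrow entering at position $i$. Take a partition that starts with $x'$, and move bidder
$i$ from $\A$ to $\B$. At the old price $v_\tau$, side $\A$ still earns at least
$M-v_\tau\mathbf 1\{i\le\tau\}$. Averaging over the later coins gives
\[
m(x')-m(x)-\E_{x'}\bigl[v_\tau\mathbf 1\{i\le\tau\}\bigr]\le0 .
\]
Multiply by the weight of the arrow and by $\Pr[x]=\Pr[x']$, and sum over all arrows. The sum of the left
sides is $\sum_x\Pr[x]V(x)-\E[(\tau-S_\tau)v_\tau]$, so \eqref{eq:rev} completes the proof.
\end{proof}

The next lemma bounds each value without any further knowledge of the bids.

\begin{lemma}\label{lem:value}
Let $x$ be a word of a flow.
\begin{enumerate}[(i)]
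\item If $x$ is $1$-balanced and $\out(x)-\inn(x)\le F(a+1,\beta)$, then $V(x)\ge0$.
\item If $\out(x)=0$ and $a\ge1$, then
\[
V(x)\ge\bigl[(a+t)\inn(x)+aH(a,\beta)+tH(a+1,\beta)\bigr]v_\lambda ,
\]
where we may take $H=F$ if $x$ is $1$-balanced, and $H=G$ if $x$ is $\frac12$-balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $x$ is $c$-balanced, and put $Y=\min(c,Z(a,\beta))$. The ratio $(\tau-S_\tau-\inn_\tau(x))/S_\tau$ is
at least $c$ if $\tau<k$, and equals $(\beta+K_n)/(a+N_n)$ if $\tau=k+n$ with $n\ge0$. Since
$M=S_\tau v_\tau$, it follows that
\[
V(x)\ge\E_x[MY]+\bigl(\inn(x)-\out(x)\bigr)m(x).
\]
Part (i) follows from the second inequality of Lemma~\ref{lem:tilt}.

For (ii), use $M\ge(a+N_{2t})v_\lambda$. This gives $m(x)\ge(a+t)v_\lambda$, so it remains to bound
$\E[(a+N_{2t})Y]$. By Lemma~\ref{lem:tilt} for $c=1$ and Lemma~\ref{lem:ruin} for $c=\frac12$, we have
$\E[Y]\ge H(a,\beta)$. Now suppose that a specified coin shows heads. Deleting that coin and replacing $a$ by
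$a+1$ cannot increase $Z(a,\beta)$, because the head is merely counted earlier. So the mean of $Y$,
conditioned on that head, is at least $H(a+1,\beta)$. Summing over the $2t$ coins gives
$\E[N_{2t}Y]\ge tH(a+1,\beta)$.
\end{proof}

It remains to exhibit the flows. In each of them, part (i) applies to every word with an outgoing arrow, and
we add up the bounds of part (ii) for the other words.

\subsection{Small $\lambda$}

\begin{proof}[Proof of the first bound of Theorem~\ref{thm:exchange}]
All words in this proof are $1$-balanced, and we take $H=G$.

For $\lambda=2$, use the single arrow $\w{BB}\to\w{BA}$ with weight $0.65\le F(1,2)$. Then
\[
\E[\RSOP]\ge\tfrac12\bigl(0.65+G(1,0.35)\bigr)v_2\ge0.429\,v_2=0.2145\OPT\ge\tfrac1{4.67}\OPT .
\]

For $\lambda\ge3$, use $\w{BBB}\to\w{BBA}$ with weight $0.74\le F(1,3)$, and $\w{BAB}\to\w{BAA}$ with weight
$0.56\le F(2,2)$. With $t=(\lambda-3)/2$,
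\begin{align*}
V(\w{BBA})&\ge\bigl[0.74(1+t)+G(1,1.26)+tG(2,1.26)\bigr]v_\lambda\ge(1.168+1.124t)v_\lambda,\\
V(\w{BAA})&\ge\bigl[0.56(2+t)+2G(2,0.44)+tG(3,0.44)\bigr]v_\lambda\ge(1.422+0.669t)v_\lambda .
\end{align*}
Since $\OPT=(3+2t)v_\lambda$, we get
$\E[\RSOP]\ge\frac14(2.59+1.793t)v_\lambda\ge0.215\OPT\ge\frac1{4.67}\OPT$.
\end{proof}

\subsection{Large $\lambda$}

\begin{proof}[Proof of the second bound of Theorem~\ref{thm:exchange}]
Let $\lambda\ge5$. Use the twelve words of length five that do not start with $\w{BAA}$, together with
$\w{BAAB}$ and $\w{BAAA}$. The arrows are as follows.
\[
\begin{array}{l|l|c|c|c|c|l}
x&\text{arrows to}&\text{weight of each}&a&\beta&\out-\inn&F(a+1,\beta)\ge\\\hline
\w{BBBBB}&\w{BBBBA}&0.83&0&5&0.83&0.831\\
\w{BBBBA}&\w{BBABA},\ \w{BBBAA}&0.76&1&3.17&0.69&0.691\\
\w{BBBAB}&\w{BBBAA}&0.76&1&4&0.76&0.762\\
\w{BBABB}&\w{BBABA}&0.76&1&4&0.76&0.762\\
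\w{BABBB}&\w{BABBA}&0.76&1&4&0.76&0.762\\
\w{BBAAB}&\w{BBAAA}&0.62&2&3&0.62&0.620\\
\w{BABAB}&\w{BABAA}&0.62&2&3&0.62&0.620
\end{array}
\]
In each of the twelve words, every proper prefix has at least as many $\w B$'s as $\w A$'s. Only the two
arrows from $\w{BBBBA}$ enter before position $5$. Their weight is below $1$, and in their targets the
$\w B$'s lead by at least one from the entry position through position $4$. Hence all twelve words are
$1$-balanced. The words $\w{BAAB}$ and $\w{BAAA}$ are $\frac12$-balanced.

By Lemma~\ref{lem:value}(i), the seven words in the first column have nonnegative value. For the other seven,
put $s=(\lambda-5)/2$, so that $t=s$ at length five and $t=s+\frac12$ at length four.
Lemma~\ref{lem:value}(ii) gives the following bounds.
\[
\begin{array}{l|c|c|c|c|c|c|l}
x&a&\inn&\beta&H&H(a,\beta)\ge&H(a+1,\beta)\ge&V(x)\ge v_\lambda\times\\\hline
\w{BABBA}&2&0.76&2.24&F&0.592&0.477&2.704+1.237s\\
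\w{BBABA},\ \w{BBBAA}&2&1.52&1.48&G&0.418&0.367&3.876+1.887s\\
\w{BABAA},\ \w{BBAAA}&3&0.62&1.38&G&0.342&0.269&2.886+0.889s\\
\w{BAAB}&2&0&2&G&0.458&0.432&1.132+0.432s\\
\w{BAAA}&3&0&1&G&0.248&0.195&0.841+0.195s
\end{array}
\]
The first row has probability $1/16$, and each of the other four has total probability $2/16$. By
Lemma~\ref{lem:exchange},
\[
\E[\RSOP]\ge\frac{20.174+8.043s}{16}\,v_\lambda\ge\frac{5+2s}4\,v_\lambda=\frac14\OPT.\qedhere
\]
\end{proof}

\appendix

\section{Numerical Values}\label{app:values}

\paragraph{Values of $F$.}
The $n$th term of $F(0,b)$ in Lemma~\ref{lem:formula} is at most $2^{-n}$, so twenty terms give the first row
below to within $10^{-5}$. The other rows are lower bounds that follow from the recurrence, which magnifies
this error by a factor of at most $3^3$.
\[
\begin{array}{c|llllll}
F(a,b)&b=1&b=2&b=3&b=4&b=5&b=6\\\hline
a=0&0.58741&0.71866&0.78408&0.82406&0.85124&0.87099\\
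a=1&&0.653&0.744&0.796&0.831&\\
a=2&&0.562&0.691&0.762&&\\
a=3&&0.433&0.620&&&
\end{array}
\]
For fractional $b$ we use monotonicity, $F(2,3.17)\ge F(2,3)$, and concavity,
$F(a,2.24)\ge0.76F(a,2)+0.24F(a,3)$.

\paragraph{Values of $G$.}
Put $\varphi_a=\sum_{d\ge0}q^{d+2}/(a+d)$. The logarithmic series gives $\varphi_1=2q\ln(1/q)$, and splitting
off the first term gives $\varphi_{a+1}=\varphi_a/q-q/a$. To within $10^{-5}$,
\[
\varphi_1=0.59481,\qquad\varphi_2=0.34439,\qquad\varphi_3=0.24822,\qquad\varphi_4=0.19561 .
\]
Every value of $G$ used above then follows in at most three steps from
\[
G(a,b)=b\,\varphi_a\quad\text{if }b\le a/2,\qquad
G(a,b)=q^2/2+q\,G(a+1,b)\quad\text{if }b>a/2 .
\]

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Fix $z\in(0,1)$. The function $y\mapsto z\ln y+\ln(2-y)$ is strictly concave, tends to $-\infty$ at $0$, and
vanishes at $1$ with negative derivative. So it has exactly one root in $(0,1)$. The function
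$z(y)=\ln(2-y)/\ln(1/y)$ maps $(0,1)$ continuously into $(0,1)$, and is therefore a bijection. It is
increasing, since it tends to $0$ at $0$.

Monotonicity, concavity and the recurrence can be read off from the integrand $y^b(2-y)^a$. Integration by
parts gives $F(0,b)=\int_0^1z(y)\,by^{b-1}\,dy$. Now expand $\ln(2-y)=\sum_{n\ge1}(1-y^n)/(n2^n)$, whose
terms are nonnegative, and use Frullani's integral
\[
\int_0^1\frac{y^{b-1}(1-y^n)}{\ln(1/y)}\,dy=\int_b^{b+n}\!\int_0^1y^{r-1}\,dy\,dr=\ln(1+n/b).\qedhere
\]
\end{proof}

\end{document}
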